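\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\um}{\underline\mu}
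\newcommand{\ua}{u_{\rm app}}
\newcommand{\eqdef}{\overset{\rm def}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Subcritical blow-up on the Heisenberg group]{Energy-subcritical blow-up for defocusing wave systems on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth solutions of defocusing wave systems associated with the sublaplacian on the Heisenberg group $\HH^d$ can blow up in finite time, for every power $p>\frac{2d+1}{2d-1}$. When $d\geq2$ this range contains the energy-critical power and an interval of energy-subcritical ones, so the Euclidean global regularity theory does not extend to $\HH^d$. The potential, which is constructed along with the solution, is smooth, positive, homogeneous outside the unit ball and as close as one wishes to the pure power in ratio. The data are compactly supported and have arbitrarily small energy. The proof rests on an infinite cascade of wave packets travelling along the center of the group. We also determine, for every $d$, the exact range of powers for which all these systems have a locally Lipschitz flow on the energy space.
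\end{abstract}
\maketitle

\section{Introduction}

\subsection{Defocusing wave equations}
One of the main uses of Strichartz estimates is the study of the system
\begin{equation}\label{eucl}
\partial_t^2u-\Delta u+\nabla F(u)=0\,,\qquad u:\R\times\R^n\to\R^m\,.
\end{equation}
Following \cite{T1}, we call $F\in C^\infty(\R^m)$ a \emph{defocusing potential of order} $p>1$ if
$$
F(0)=0\,,\quad F(u)>0\ \text{ for }u\neq0\,,\quad F(\kappa u)=\kappa^{p+1}F(u)\ \text{ for }\kappa\geq1,\ |u|\geq1\,.
$$
The model is the pure power $|u|^{p+1}/(p+1)$. The conserved energy is positive, and scaling singles out the exponent $\frac{n+2}{n-2}$.

In the Euclidean space this exponent governs the global theory. Below it, \eqref{eucl} is globally well-posed in the energy space (Ginibre and Velo \cite{GV}), and in low dimensions smooth solutions remain smooth (J\"orgens \cite{Jo}, Brenner and von Wahl \cite{BW}). Regularity at the critical exponent is due to Struwe \cite{St}, Grillakis \cite{Gr}, and Shatah and Struwe \cite{SS}; see \cite{T1} about the extension of these results to systems. Above it, Tao \cite{T1} constructed for $n=3$ and each $p>5$ a defocusing potential on $\R^{40}$ for which blow-up occurs. For $n\geq4$ and large $p$, Shao, Wei and Zhang \cite{SWZ1,SWZ2} obtained blow-up for the pure power itself.

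Our goal is to show that on the Heisenberg group, blow-up starts strictly below the exponent given by scaling.

\subsection{Basic facts about waves on the Heisenberg group}
Points of $\HH^d$ are written $(Y,s)$, with $Y=(y,\eta)\in\R^{2d}$ the horizontal variable and $s\in\R$ the vertical one. The sublaplacian is
$$
\Delta_\HH\eqdef\sum_{j=1}^d(\mathcal X_j^2+\Xi_j^2)\,,\qquad \mathcal X_j\eqdef\partial_{y_j}+2\eta_j\partial_s\,,\quad\Xi_j\eqdef\partial_{\eta_j}-2y_j\partial_s\,,
$$
and $\nabla_\HH$ is the collection of these vector fields. On functions which are radial in $Y$,
\begin{equation}\label{radial}
\Delta_\HH=\Delta_Y+4|Y|^2\partial_s^2\,.
\end{equation}
The dilations $(Y,s)\mapsto(\kappa Y,\kappa^2s)$ give the homogeneous dimension $Q\eqdef2d+2$. We denote by $H^r$ the Sobolev space with norm $\|(1-\Delta_\HH)^{r/2}f\|_{L^2}$, and refer to \cite{Fo} for its standard properties. We set $\cH^r\eqdef H^r\times H^{r-1}$ and $u[t]\eqdef(u(t),\partial_tu(t))$. The object of this paper is the system
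\begin{equation}\label{NLW}
\Box u+\nabla F(u)=0\,,\qquad\Box\eqdef\partial_t^2-\Delta_\HH\,,
\end{equation}
whose conserved energy is $\int\frac12|\partial_tu|^2+\frac12|\nabla_\HH u|^2+F(u)$. Three exponents will play a role:
$$
p_S\eqdef\frac{2Q-1}{2Q-5}\,,\qquad p_B\eqdef\frac{Q-1}{Q-3}=\frac{2d+1}{2d-1}\,,\qquad p_c\eqdef\frac{Q+2}{Q-2}\,\cdot
$$
The last one is the energy-critical exponent. One has $p_S<p_B<p_c$ for $d\geq2$, and $p_S<p_B=p_c=3$ for $d=1$.

Bahouri, G\'erard and Xu \cite[Th\'eor\`eme 1.1]{BGX} proved the Strichartz estimate
\begin{equation}\label{stri}
\|u\|_{L^{q}_tL^{\tilde q}}\lesssim\|\nabla_\HH u(0)\|_{L^2}+\|\partial_tu(0)\|_{L^2}+\|\Box u\|_{L^1_tL^2}
\end{equation}
for $\frac1q+\frac Q{\tilde q}=\frac Q2-1$ and $q\geq2Q-1$. It solves \eqref{NLW} in the energy space for $p\leq p_S$; see also \cite{BG} for semilinear waves on $\HH^d$. By a restriction method, Bahouri, Barilari and Gallagher \cite{BBG} obtained anisotropic estimates for radial data in a wider range of indices, and Barilari and Flynn \cite{BF} developed this approach on H-type groups. One may ask whether these estimates, or any others, can carry the global theory up to $p_c$. To our knowledge the question was open, and the known blow-up results for wave equations on $\HH^d$, such as \cite{RS}, concern nonlinearities which are not defocusing.

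\subsection{Statements of the results}
Our main result gives a negative answer for every $d\geq2$. We place the blow-up time at $t=0$. For $0<\theta<1$, set
\begin{equation}\label{sigma}
\sigma\eqdef d+(1+\theta)\Big(\frac12-\frac1{p-1}\Big)\,.
\end{equation}
If $p>p_B$, then $\sigma>1$ for all small $\theta$.

\begin{theorem}\label{th1}
Let $d\geq1$, $p>p_B$ and $\delta_0>0$, and let $\theta\in(0,1)$ be such that $\sigma>1$. There is a defocusing potential $F$ of order $p$ on $\R^{36}$, with
\begin{equation}\label{close}
\big|(p+1)F(u)-|u|^{p+1}\big|\leq\delta_0|u|^{p+1}\qquad\text{for }|u|\geq1\,,
\end{equation}
and a smooth solution $u$ of \eqref{NLW} on some interval $[t_0,0)$, supported in a fixed compact subset of $\HH^d$, such that as $t\to0^-$
\begin{equation}\label{blow}
\|u(t)\|_{L^\infty}\approx|t|^{-\frac{1+\theta}{\theta(p-1)}}\qquad\text{and}\qquad\|u(t)\|_{H^r}\to\infty\quad\text{for all }r>\sigma\,.
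\end{equation}
For $1\leq r<\sigma$, the pair $u[t]$ has a limit in $\cH^r$ as $t\to0^-$. Given such an $r$, and without changing $F$, one can choose $u$ so that $\sup_t\|u[t]\|_{\cH^r}$ is arbitrarily small.
\end{theorem}

\begin{remark}
{\sl Let us point out some features of this statement.
\begin{itemize}
\item On $\HH^2$ blow-up occurs for $p>5/3$, whereas $p_c=2$. For large $d$, the interval $(p_B,p_c)$ is about one half of the subcritical range $(1,p_c)$. On $\HH^1$ the theorem covers exactly the supercritical powers.
\item If $p_B<p\leq p_c$, then $\sigma$ can be taken arbitrarily close to $1$. Thus for each $r>1$ there is a potential for which the $H^r$ norm blows up. This differs from the Euclidean examples of \cite{T2} in dimension at least $11$, which are not Hamiltonian and remain bounded in $H^2$.
\item No energy concentrates, since $u[t]$ converges in $\cH^1$. For $d\geq2$ and $p=p_c$, even the regularity of solutions with small energy fails.
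\item As in \cite{T1}, the potential is designed for the purpose. We make no claim of blow-up for the scalar equation with the pure power.
\end{itemize}}
\end{remark}

Our second result shows that the exponent given by \eqref{stri} is the exact limit of Lipschitz well-posedness in the energy space.

\begin{theorem}\label{th2}
Let $d\geq1$.
\begin{enumerate}
\item[(i)] If $p\leq p_S$, then for every defocusing potential of order $p$ and all data in $\cH^1$, \eqref{NLW} has a unique global solution with $u[\cdot]\in C(\R,\cH^1)$ and $u\in L^{2Q-1}_{\rm loc}(\R,L^{2p_S})$. The flow is Lipschitz on bounded sets of $\cH^1$, locally uniformly in time, and it preserves $\cH^2$.
\item[(ii)] If $p>p_S$, there is a radial defocusing potential on $\R^2$, equal to $|u|^{p+1}/(p+1)$ for $|u|\geq1$, with the following property. For every $\delta_0>0$ there are two smooth solutions $u$, $u'$ on an interval $[0,t_1]$, $t_1\leq\delta_0$, with $\cH^1$ norms at most $\delta_0$, such that
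$$
\|u[t_1]-u'[t_1]\|_{\cH^1}>\delta_0^{-1}\|u[0]-u'[0]\|_{\cH^1}\,.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
{\sl Part {\rm(i)} is a routine consequence of \eqref{stri}, included for comparison. With Theorem \ref{th1} it locates, for $d\geq2$, the onset of blow-up in $\cH^2$ between $p_S=1+\frac4{4d-1}$ and $p_B=1+\frac4{4d-2}$. We do not know whether blow-up can occur for $p_S<p\leq p_B$.}
\end{remark}

The solution in Theorem \ref{th1} is close to a sum of generations of wave packets, of the kind used in \cite{BGX} to test dispersion. The packets of one generation cross near the origin. While they overlap they create the next generation, which has higher frequency and crosses in a shorter time. We first produce this scenario by means of a force, and then show that the force is the gradient of a homogeneous function of $u$.

The idea of recovering the potential from the solution is due to Tao \cite{T1}, and self-replicating cascades appear in his papers \cite{T2,T3}. The solutions of \cite{T1} are discretely self-similar for the scaling of the equation, which is incompatible with bounded energy when $p<p_c$. Ours are asymptotically self-similar for a different scaling, one that only the transport equations for the envelopes possess. We also use resonant geometric optics (see \cite{JMR}), integration backward from the blow-up time as in Merle \cite{Mer}, and, for Theorem \ref{th2}(ii), phase decoherence as in \cite{CCT}.

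\subsection{Layout}
Section \ref{s2} describes the wave packets and proves a stability result. The cascade is constructed in Section \ref{s3} and the potential in Section \ref{s4}. Both theorems are proved in Section \ref{s5}. Two technical lemmas are postponed to the Appendix.

We write $f\lesssim g$ for $f\leq Cg$, and $f\approx g$ if also $g\lesssim f$. The symbol $\partial^\ell$ stands for any derivative of order $\ell$, and $O(\e^\infty)$ means $O(\e^n)$ for every $n$. We identify $\C^k$ with $\R^{2k}$, with scalar product $v\cdot v'=\Re\sum v_l\overline{v'_l}$.

\section{Vertical wave packets on $\HH^d$}\label{s2}

\subsection{The profile operator}\label{s21}
We call $(\lambda,\omega)$ a \emph{carrier} if $\lambda\neq0$ and $\omega=2\sqrt{d|\lambda|}$. Given a frequency $N$, set
\begin{equation}\label{scales}
\tau\eqdef N^{-\theta},\quad\e\eqdef\frac1{N\tau}\,,\quad A\eqdef\Big(\frac N\tau\Big)^{\frac1{p-1}},\qquad(T,x,Z)\eqdef\Big(\frac t\tau\,,\frac{Ns}\tau\,,NY\Big)\,.
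\end{equation}
If $U(T,x,Z)$ is radial in $Z$, then \eqref{radial} gives
\begin{equation}\label{conj}
\Box\big(Ae^{i(N^2\lambda s-N\omega t)}U\big)=A^pe^{i(N^2\lambda s-N\omega t)}\big(\e^{-1}\cL_0+\cL_1+\e\cL_2\big)U\,,
\end{equation}
where
$$
\cL_0\eqdef-\Delta_Z+4\lambda^2|Z|^2-\omega^2,\quad\cL_1\eqdef-2i\omega\partial_T-8i\lambda|Z|^2\partial_x\,,\quad\cL_2\eqdef\partial_T^2-4|Z|^2\partial_x^2\,.
$$
The kernel of $\cL_0$ is spanned by $\vp(Z)\eqdef e^{-|\lambda||Z|^2}$. We set $\langle U\rangle\eqdef\int U\vp\,dZ/\int\vp^2dZ$. Since $\langle|Z|^2\vp\rangle=d/(2|\lambda|)$, every function $f(T,x)$ satisfies
\begin{equation}\label{transport}
\langle\cL_1(f\vp)\rangle=-2i\omega Df\,,\qquad D\eqdef\partial_T+v\partial_x\,,\quad v\eqdef\frac\omega{2\lambda}\,\cdot
\end{equation}

These formulas explain the exponent $p_B$. A packet stays within distance $N^{-1}$ of the vertical axis and moves along it at the slow speed $v/N$, so two packets of length $\tau/N$ need a time $\tau$ to cross. The amplitude $A$ is the one for which the nonlinearity has an effect of order one in that time. The $H^r$ norm of the packet is then of order
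\begin{equation}\label{size}
AN^{r-d}(\tau/N)^{1/2}=N^{r-\sigma}\,.
\end{equation}
If $\sigma>1$, a packet has more than enough energy to create a similar one of much higher frequency. Since $\theta>0$, the crossing times along a geometric sequence of frequencies have a finite sum.

\subsection{A class of profiles}
Let $\gamma\eqdef(p-1)/2$. Fix $W\in C^\infty([0,\infty))$, positive on $(0,\infty)$ and vanishing to infinite order at $0$, with $W(X)=X^\gamma$ for $X\geq1$ and $\int_0^1W=1/(\gamma+1)$. Then
\begin{equation}\label{F0}
F_0(u)\eqdef\frac12\int_0^{|u|^2}W(X)\,dX
\end{equation}
is a defocusing potential, equal to the pure power for $|u|\geq1$, and $\nabla F_0(u)=W(|u|^2)u$. Set $W_A(X)\eqdef A^{1-p}W(A^2X)$ and $W_\infty(X)\eqdef X^\gamma$. These functions agree for $X\geq A^{-2}$, and uniformly in $A$,
\begin{equation}\label{W}
|W_A^{(k)}(X)|\leq C_kX^{\gamma-k}\,,\qquad|(W_A-W_\infty)^{(k)}(X)|\leq C_kA^{-\gamma}X^{\frac\gamma2-k}\,.
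\end{equation}
Because $W_\infty$ may be singular at $0$, we keep track of the way profiles vanish.

\begin{definition}
{\sl Let $I$ be a compact interval and $w\geq0$ a bounded function on $I\times\R$. We denote by $\cA(w,\vp)$ the set of smooth functions $U$ on $I\times\R\times\R^{2d}$, radial in $Z$, such that for all $\ell\geq0$ and $\delta\in(0,1)$ there is $C$ with
$$
|\partial^\ell(U/\vp)|\leq C(1+|Z|)^Cw^{1-\delta}\,.
$$}
\end{definition}

In particular $|\partial^\ell U|\leq C_{\ell,\delta}(w\vp)^{1-\delta}$. This class is preserved by $\cL_1$, by $\cL_2$, by $U\mapsto\langle U\rangle\vp$, and by multiplication by radial functions in $C_b^\infty$ (bounded together with all their derivatives). Assume that $w$ is nondecreasing along the integral lines of $D$, and let $q(T,x)$ belong to $C^\infty_b$. Then integration along these lines shows that
\begin{equation}\label{ode}
U\in\cA(w,\vp)\,,\quad Df+qf=\langle U\rangle\,,\quad f_{|T=\min I}=0\quad\Longrightarrow\quad f\vp\in\cA(w,\vp)\,.
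\end{equation}
The next lemma is proved in the Appendix. Like the preceding properties, it holds with uniform constants for families satisfying uniform bounds.

\begin{lemma}\label{class}
{\rm(i)} If $U\in\cA(w,\vp)$ and $\langle U\rangle=0$, there is $U'\in\cA(w,\vp)$ with $\cL_0U'=U$ and $\langle U'\rangle=0$.

{\rm(ii)} Let $\cN\geq0$ and $f_1,\dots,f_k$ be smooth and bounded, with $|\partial^\ell\cN|+|\partial^\ell f_i|\leq C_{\ell,\delta}\cN^{1-\delta}$ for all $\ell\geq0$ and $\delta\in(0,1)$. If $|\Psi^{(n)}(X)|\leq C_nX^{\gamma'-n}$ for all $n$ and some $\gamma'>0$, then $\Psi^{(k)}(\cN)f_1\cdots f_k$, extended by zero where $\cN=0$, belongs to $C_b^\infty$.
\end{lemma}

\subsection{A stability result}
We shall use the following Hardy inequality, also proved in the Appendix.

\begin{lemma}\label{hardy}
For all $d\geq1$ one has $\big\||Y|^{-1/2}f\big\|_{L^2}\lesssim\|f\|_{H^{1/2}}$.
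\end{lemma}

\begin{proposition}\label{stab}
Let $F$ be a defocusing potential of order $p$, $B\subset\HH^d$ a compact set and $(C_k)$ a sequence of constants. There is $t_*\in(0,1)$ with the following property. Let $-t_*\leq t_0<t_1<0$, and let $u_a$ be smooth on $[t_0,t_1]\times\HH^d$ and supported in $B$. Assume that $\cR\eqdef\Box u_a+\nabla F(u_a)$ and $u_a$ satisfy, for all $k$,
\begin{equation}\label{hyp}
|u_a|^{p-1}\leq C_0\Big(1+\frac1{|t||Y|}\Big),\quad\|u_a(t)\|_{C^k}\leq C_k|t|^{-C_k},\quad\|\cR(t)\|_{H^k}\leq C_k|t|^k.
\end{equation}
Then the solution of \eqref{NLW} with $u[t_1]=u_a[t_1]$ is smooth on $[t_0,t_1]$, is supported in a compact set depending only on $B$, and satisfies $\|u[t]-u_a[t]\|_{\cH^k}\leq C'_k|t|^k$ for all $k$. The constants $C_k'$ depend only on $F$, $B$ and $(C_k)$.
\end{proposition}

\begin{proof}
The difference $e\eqdef u-u_a$ solves $\Box e+\mathcal Ve=-\cR$, with $\mathcal V\eqdef\int_0^1\nabla^2F(u_a+\kappa e)\,d\kappa$. The quantity $E_r(t)\eqdef\|e[t]\|_{\cH^r}$ vanishes at $t_1$, and
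\begin{equation}\label{en}
|E_r'|\leq E_r+\|\mathcal Ve\|_{H^{r-1}}+\|\cR\|_{H^{r-1}}\,.
\end{equation}
Fix an integer $k_0>Q$. The equation is locally well-posed in $\cH^{k_0+1}$, and we work on the largest interval ending at $t_1$ on which $E_{k_0+1}\leq1$. There $e$ is bounded, hence $|\mathcal V|\lesssim1+(|t||Y|)^{-1}$. Lemma \ref{hardy} and its dual give $\|\mathcal Ve\|_{H^{-1/2}}\lesssim|t|^{-1}E_{1/2}$. By Gronwall's lemma, with $C$ independent of $k$,
$$
E_{1/2}(t)\leq C_k\int_0^{|t|}\Big(\frac{|t|}{t'}\Big)^C{t'}^k\,dt'\lesssim|t|^k\qquad\text{for all }k\geq C\,.
$$
Interpolation then gives $E_{k_0}=O(|t|^\infty)$.

Suppose that $E_k=O(|t|^\infty)$ for some $k\geq k_0$. Apply up to $k$ horizontal derivatives to $\mathcal Ve$. Each term contains at least one factor involving $e$, and at most one such factor carries more than $k/2$ derivatives. The others are bounded, by the Sobolev embedding. Thus $\|\mathcal Ve\|_{H^k}\lesssim|t|^{-C(k)}E_k$, and \eqref{en} gives $E_{k+1}=O(|t|^\infty)$. For $k=k_0$ this improves the bound $E_{k_0+1}\leq1$ if $t_*$ is small, so the solution reaches $t_0$. Induction on $k$ gives the other estimates. The claim on the support follows from the finite speed of propagation for $\Box$ (see \cite{Mel}).
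\end{proof}

\section{A cascade of wave packets}\label{s3}

\subsection{The ansatz}
Let $p$ and $\theta$ be as in Theorem \ref{th1}, and let $R$ be a large multiple of $6$. For $b\in\Z$ we set $N_b\eqdef R^b$ and define $\tau_b$, $\e_b$, $A_b$ and the variables $(T,x,Z)$ \emph{of generation} $b$ by \eqref{scales}. Let
$$
\rho\eqdef\frac{\tau_{b+1}}{\tau_b}=R^{-\theta}\,,\qquad a\eqdef\frac{A_{b+1}}{A_b}=\Big(\frac R\rho\Big)^{\frac1{p-1}}\,.
$$
The variables of generation $b+1$ are $(T/\rho,Rx/\rho,RZ)$. When several generations appear in a formula, each function is evaluated in its own variables. Constants never depend on $b$.

A generation consists of eight packets, indexed by $j\in\{1_\pm,2_\pm,3_\pm,4_\pm\}$. Set
$$
(\lambda_+,\omega_+)\eqdef(1,2\sqrt d)\,,\qquad(\lambda_-,\omega_-)\eqdef(-4,4\sqrt d)\,,
$$
with velocities $v_+>0>v_-$. The packets $1_\pm,2_\pm,3_\pm$ have carrier $(\lambda_\pm,\omega_\pm)$, and $4_\pm$ has carrier $(-\lambda_\pm,\omega_\pm)$. We write $\lambda_j,\omega_j,\vp_j,D_j$ for the objects of Section \ref{s21}, and leave the index implicit in $\cL_k$ and $\langle\cdot\rangle$. The packets have three roles.
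\begin{itemize}
\item The \emph{clocks} $1_\pm,2_\pm$ allow one to read the position in space-time from the value of $u$.
\item The \emph{reservoirs} $3_\pm$ supply the energy of the next generation.
\item The \emph{recoil packets} $4_\pm$ balance the vertical momentum $\int\partial_tu\cdot\partial_su$ of the other packets while these are created.
\end{itemize}

The target space is $\C^9\times\C^9$. Define isometries $I_\alpha:\C^8\to\C^9$ by
$$
I_\alpha(v_1,\dots,v_8)\eqdef(v_1\cos\alpha,v_2,\dots,v_8,v_1\sin\alpha)\,,
$$
where the first coordinate is the one of index $1_+$. For $b\geq1$, let $J_b$ be $I_{1/b}$ with values in the first factor if $b$ is even, and in the second factor if $b$ is odd. The angle $1/b$ will let a homogeneous potential distinguish the generations. We set
\begin{equation}\label{ub}
u_b\eqdef A_bJ_b\big(e^{i(N_b^2\lambda_js-N_b\omega_jt)}U_{b,j}\big)_j\,.
\end{equation}
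Consecutive generations are orthogonal, and the others will have disjoint supports. Hence $|\sum_{b'}u_{b'}|^2=A_b^2\cN_b$ on the support of $u_b$, where
$$
\cN_b\eqdef a^{-2}|U_{b-1}|^2+|U_b|^2+a^2|U_{b+1}|^2\,.
$$
By \eqref{conj}, the equation with potential $F_0$ and with a force takes the form
\begin{equation}\label{profile}
\big(\e_b^{-1}\cL_0+\cL_1+\e_b\cL_2\big)U_{b,j}+W_{A_b}(\cN_b)U_{b,j}=H_{b,j}\,,\qquad T\in[-3/\rho,0]\,.
\end{equation}
All profiles will vanish near $T=-3/\rho$, and we extend them by zero to earlier times.

\subsection{The envelopes}
Let $g(\xi)\eqdef C\exp(-1/(1-\xi^2))\mathbf 1_{|\xi|<1}$, normalized by $\int g^2=1$, and let $\chi(\xi)\eqdef(\int_{-\infty}^\xi g^2)^{1/2}$. One has $|g^{(\ell)}|\leq C_{\ell,\delta}\,g^{1-\delta}$. The function $\chi^2$ satisfies the same type of bound, because $\chi^2\gtrsim(1+\xi)^2g^2$; hence $\chi$ is smooth. Introduce
$$
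\xi_\pm\eqdef T-\frac x{v_\pm}+2\,,\qquad\zeta_\pm\eqdef\rho\Big(T+\frac x{v_\pm}\Big)+4\,.
$$
Omitting the sign $\pm$, we have $(D_j\xi,D_j\zeta)=(0,2\rho)$ for $j=1,2,3$, and $(D_4\xi,D_4\zeta)=(2,0)$. Define
\begin{equation}\label{env}
\begin{aligned}
\um_1&\eqdef\cos(1+\xi/2)\,g(\xi)\chi(\zeta)\,,&\qquad\um_3&\eqdef g(\xi)\chi(\zeta)\,,\\
\um_2&\eqdef\sin(1+\xi/2)\,g(\xi)\chi(\zeta)\,,&\um_4&\eqdef\sqrt{2\rho}\,g(\zeta)\chi(\xi)\,.
\end{aligned}
\end{equation}
These envelopes are chosen so that
\begin{equation}\label{balance}
\sum_{j=1}^3D_j(\um_j^2)=D_4(\um_4^2)=4\rho\,g(\xi)^2g(\zeta)^2\,.
\end{equation}
Thus the packets are created in the sets $\cC_\pm\eqdef\{|\xi_\pm|\leq1,\,|\zeta_\pm|\leq1\}$. Later, the clocks and reservoirs of opposite signs cross in
$$
\cD\eqdef\{|\xi_+|<1,\,|\xi_-|<1\}\,,\quad\text{which contains}\quad\cD'\eqdef\{|\xi_+|\leq3/4,\,|\xi_-|\leq3/4\}\,.
$$
We use the weights $w_j\eqdef g(\xi)\mathbf 1_{\zeta>-1}$ for $j=1,2,3$ and $w_4\eqdef g(\zeta)\mathbf 1_{\xi>-1}$. Each $w_j$ is nondecreasing along $D_j$, and $\um_j\vp_j$ belongs to $\cA_j\eqdef\cA(w_j,\vp_j)$. Let $\cS$ be the union of the supports of the eight weights in $\{T\leq0\}$. Each generation will be supported in its own copy of $\cS$.

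\begin{lemma}\label{geom}
For $R$ large, $\cS$ is a compact subset of $\{T>-3/\rho\}$ which does not contain the origin, and the following holds.
\begin{enumerate}
\item[(i)] The sets $\cS$ of generations $b$ and $b'$ are disjoint if $|b-b'|\geq2$.
\item[(ii)] One has $T<-3$ on $\cC_\pm$. The sets $\cC_\pm$ of generation $b+1$ lie in the set $\cD'$ of generation $b$.
\item[(iii)] One has $-3<T<-1$ and $\zeta_\pm>1$ on $\cD$. The set $\cD$ of generation $b$ only meets generations $b$ and $b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof the constants are independent of $R$. We have $2T=\xi_\pm-2+(\zeta_\pm-4)/\rho$. On $\cS$, one has $T\leq0$ and $\xi_\pm,\zeta_\pm\geq-1$ for one of the signs. Hence $T>-3/\rho$ and $|x|\leq C/\rho$. Moreover $\cS$ avoids a fixed neighborhood $\mathcal U$ of the origin, in which $\xi_\pm,\zeta_\pm>1$. In the variables of generation $b$, generation $b+k$ lies in $\{|T|\leq3\rho^{k-1},\,|x|\leq C\rho^{k-1}R^{-k}\}$. This is contained in $\mathcal U$ if $k\geq2$, whence (i).

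On $\cC_\pm$ we have $|\rho T+2|\leq\frac12+\frac32\rho$ and $\rho|x|/R\leq C/R$, which gives (ii). Since $v_+>0>v_-$, the number $T+2$ is a convex combination of $\xi_+$ and $\xi_-$. So on $\cD$ we have $|T+2|<1$, $|x|\leq C$ and $\zeta_\pm=4+O(\rho)$. Finally $\cD$ lies in the set $\mathcal U$ of generation $b-1$, and $\cD\subset\cS$. With (i), this gives (iii).
\end{proof}

From now on $z\eqdef|Z|^2$, and radial functions are viewed as functions of $(T,x,z)$ on $\Omega\eqdef\cD\times(0,\infty)$. The map
\begin{equation}\label{Gamma}
\Gamma_\infty:(\kappa,T,x,z)\longmapsto\kappa\,(\um_j\vp_j)_{j=1_\pm,2_\pm}
\end{equation}
is a diffeomorphism from $(0,\infty)\times\Omega$ onto an open cone of $(0,\infty)^4$. Indeed, the ratio of the components $2_\pm$ and $1_\pm$ is $\tan(1+\xi_\pm/2)$, which gives $(T,x)$. The ratio of the components $1_+$ and $1_-$ then gives $e^{3z}$, and any component gives $\kappa$.

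\subsection{The forces}
The leading term of $U_{b,j}$ will be $\mu_je^{i\vt_{b,j}}\vp_j$, with $\mu_j\geq0$ and $\vt_{b,j}$ real functions of $(T,x)$. We take $H_{b,j}=H^c_{b,j}+H^r_{b,j}$. The \emph{creation force} is
\begin{equation}\label{Hc}
H^c_{b,j}\eqdef-2i\omega_j(D_j\um_j)e^{i\vt_{b,j}}\psi_j(Z)\,.
\end{equation}
Here $\psi_j$ is real, smooth, radial and supported in $\{1\leq|Z|\leq2\}$; it depends only on $|\lambda_j|$, and $\langle\psi_j\rangle=1$. By Lemma \ref{geom}, in the variables of generation $b$ the force $H^c_{b+1}$ is supported in the compact set
$$
\cK\eqdef\cD'\times[R^{-2},4R^{-2}]\subset\Omega\,.
$$
The \emph{reaction force} on generation $b$ is
\begin{equation}\label{Hr}
H^r_{b,j}\eqdef M_{b,j}U_{b,j}\ \text{ for the clocks},\qquad H^r_{b,3_\pm}\eqdef\frac{i\nu_{b,\pm}}{\overline{U_{b,3_\pm}}}\,,\qquad H^r_{b,4_\pm}\eqdef0\,,
\end{equation}
where the six real functions $M_{b,j}$ and $\nu_{b,\pm}$ are determined as follows. Consider the maps from $\Omega$ to $\C^{16}$
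$$
V_b\eqdef(U_b,aU_{b+1})\,,\qquad K_b\eqdef(H_b^r,a^pH^c_{b+1})\,.
$$
The carrier $(\tilde\lambda_l,\tilde\omega_l)$ of the component $l$ is $(\lambda_j,\omega_j)$ in the first block and $(R^2\lambda_j,R\omega_j)$ in the second. We require that
\begin{gather}
\sum_l\tilde\omega_l\Im(K_{b,l}\overline{V_{b,l}})=\sum_l\tilde\lambda_l\Im(K_{b,l}\overline{V_{b,l}})=0\,,\label{C1}\\
K_b\cdot\partial V_b=0\qquad\text{for }\partial\in\{{\rm Id},\partial_T,\partial_x,\partial_z\}\,.\label{C2}
\end{gather}
These are the conditions under which we shall realize the force as a gradient.

The clocks do not contribute to \eqref{C1}, and $\Im(H^r_{b,3_\pm}\overline{U_{b,3_\pm}})=\nu_{b,\pm}$. So \eqref{C1} is an invertible system with constant coefficients for $\nu_{b,\pm}$. In \eqref{C2} the clocks contribute $\sum_jM_{b,j}|U_{b,j}|\,\partial|U_{b,j}|$. This is an invertible system for the $M_{b,j}$ when the $|U_{b,j}|$ are $C^1$ close to $\um_j\vp_j$ on $\cK$, because $\Gamma_\infty$ is a diffeomorphism. Provided the reservoirs do not vanish on $\cK$, the conditions thus define $H_b^r$, which is supported in $\cK$. They define it in the same way if the profiles are formal power series in $\e_b$.

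\subsection{Solving the profile equations}

\begin{proposition}\label{wkb}
Let $R$ be large enough. For all large $b$ there are profiles $U_{b,j}$ with the following properties.
\begin{enumerate}
\item[(i)] For all $\ell\geq0$ and $\delta\in(0,1)$,
$$
|\partial^\ell U_{b,j}|+\e_b^{-1}\big|\partial^\ell(U_{b,j}-\mu_je^{i\vt_{b,j}}\vp_j)\big|\leq C_{\ell,\delta}(w_j\vp_j)^{1-\delta}\,.
$$
Here $\um_j/2\leq\mu_j\leq\um_j$ for the reservoirs, and $\mu_j=\um_j$ for the other packets.
\item[(ii)] Conditions \eqref{C1} and \eqref{C2} hold exactly. Moreover $(V_b,K_b)$ converges in $C^\infty_{\rm loc}(\Omega)$ to a limit $(V_\infty,K_\infty)$, at the rate $O(N_b^{-c})$ for some $c>0$.
\item[(iii)] Equation \eqref{profile} holds up to an error supported in $\cS\times\R^{2d}$, all of whose derivatives are uniformly $O(\e_b^\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct formal solutions $U_{b,j}\sim\sum_k\e_b^kU_{b,j,k}$ for all $b\in\Z$ at once, with coefficients in $\cA_j$ uniformly in $b$. This makes sense because $\e_{b+1}/\e_b$ is constant. We often drop $b$ and $j$, and a last index $k$ denotes the coefficient of $\e_b^k$. The equations are $\cL_0U_0=0$ and
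\begin{equation}\label{order}
\cL_0U_{k+1}=H_k-\cL_1U_k-\cL_2U_{k-1}-\big(W_{A_b}(\cN)U\big)_k\,,\qquad k\geq0\,,
\end{equation}
with $U_{-1}=0$. By Lemma \ref{class}(i), we need $\langle\cdot\rangle$ to vanish on the right-hand side; then \eqref{order} determines $U_{k+1}-\langle U_{k+1}\rangle\vp$. We set $M=0$ for packets which are not clocks. We set $n\eqdef\int\nu_\pm dZ/\int\vp^2dZ$ for the reservoir $3_\pm$, and $n=0$ for the other packets. All transport equations are solved with zero data at $T=-3/\rho$.

\smallskip\noindent\emph{Step 1: the leading moduli.}
Let $U_0=\mu e^{i\vt}\vp$. By \eqref{transport}, the solvability condition for $k=0$ holds if
\begin{equation}\label{lead}
D\mu=D\um-\frac{n_0}{2\omega\mu}\,,\qquad2\omega D\vt=\big\langle\big(M_0-W_{A_b}(\cN_0)\big)\vp\big\rangle\,.
\end{equation}
The function $n_0$ is supported in $\cD'$. Hence $\mu=\um$ for $T\leq-3$, in particular on $\cC_\pm$, and $\mu=\um$ for all $T$ except for the reservoirs. By \eqref{Hc} and \eqref{balance}, the leading order of \eqref{C1} is
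$$
\sum_\pm\lambda_\pm\nu_{\pm,0}=0\,,\qquad\sum_\pm\omega_\pm\nu_{\pm,0}=a^{p+1}R\sum_j\omega_j^2\big[D_j(\um_j^2)\psi_j\vp_j\big]\Big(\frac T\rho,\frac{Rx}\rho,RZ\Big)\,.
$$
Integrating in $Z$, we get $0\leq n_0\leq Ca^{p+1}R^{1-2d}\rho$, with $C$ independent of $R$. On the support of $n_0$, one of the coordinates $\xi_\pm$ of generation $b+1$ lies in $[-1,1]$. Along an integral line of $D$ for generation $b$, these coordinates vary at a constant rate of size at least $R/(C\rho)$. The integral of $n_0$ along such a line is therefore at most
\begin{equation}\label{key}
Ca^{p+1}R^{-2d}\rho^2=Ca^2\rho R^{1-2d}=CR^{2-2\sigma}\,.
\end{equation}
Since $\sigma>1$, this is small for $R$ large. For the reservoirs, $\um^2\geq g(3/4)^2$ on $\cD'$ and on the forward lines issued from $\cD'$, where also $D\um=0$. So we can fix $R$ such that
$$
\mu^2\eqdef\um^2-\frac1\omega\int_{-3/\rho}^Tn_0\big(T',x-v(T-T')\big)\,dT'
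$$
satisfies $\mu\geq\um/2$. This solves the first equation in \eqref{lead}. The functions $\mu_j$ do not depend on $b$, and $\mu_j\vp_j\in\cA_j$.

\smallskip\noindent\emph{Step 2: the leading phases.}
The function $\cN_0$ is now known. We claim that for $T\in[-3/\rho,0]$, all packets of the three generations entering $\cN_b$ satisfy
\begin{equation}\label{dom}
w_j\vp_j\lesssim\cN_0^{1/2}\,.
\end{equation}
Outside $\cC_\pm$ this follows from $w_j\lesssim\mu_j$. For generation $b-1$, the sets $\cC_\pm$ precede the time interval under consideration. For generations $b$ and $b+1$, they lie in the set $\cD'$ of the previous generation. There, the clock $1_+$ of that previous generation has an envelope bounded from below and a wider Gaussian. This proves \eqref{dom}.

By \eqref{W}, \eqref{dom} and Lemma \ref{class}(ii), $W_{A_b}(\cN_0)$ is bounded in $C_b^\infty$. The same argument applies to each coefficient of the series $W_{A_b}(\cN)$, as soon as the coefficients of $U$ which it involves are bounded in their classes $\cA_j$.

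The second equation in \eqref{lead} now gives $\vt$ for the packets which are not clocks. It also gives $\vt$ for the clocks when $T\leq-3$, since $M_0=0$ there. This determines $M_0$ through \eqref{C2}: in that system the clocks of generation $b$ enter only through their moduli, and generation $b+1$ only through its values on $\cC_\pm$. We then obtain the phases of the clocks for all $T$. All phases are bounded in $C^\infty_b$.

The same procedure with $W_\infty$ in place of every $W_{A_b}$ gives phases $\vt_{\infty,j}$. The second bound in \eqref{W} and Lemma \ref{class}(ii) show that
\begin{equation}\label{phases}
\vt_{b,j}-\vt_{\infty,j}=O(A_b^{-\gamma})\quad\text{in }C_b^\infty\quad\text{as }b\to\infty\,.
\end{equation}

\smallskip\noindent\emph{Step 3: the higher orders.}
Let $k\geq1$, and assume that $U_0,\dots,U_{k-1}$ and $U_k-\langle U_k\rangle\vp$ have been constructed for all $b$ and $j$. We call \emph{known} whatever depends only on them. Write $\langle U_k\rangle=(f+i\tilde f)e^{i\vt}$ with $f,\tilde f$ real. The creation force does not contribute to $H_k$, and \eqref{Hr} gives
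$$
e^{-i\vt}\langle H_k\rangle=\langle M_0\vp\rangle(f+i\tilde f)+\langle M_k\vp\rangle\mu+\frac{in_k}\mu-\frac{in_0}{\mu^2}(f-i\tilde f)+\text{known}\,.
$$
Using \eqref{transport} and \eqref{lead}, the imaginary and real parts of the solvability condition become
\begin{align}
-2\omega Df+\frac{n_0}{\mu^2}f&=\frac{n_k}\mu+\text{known}\,,\label{Im}\\
2\omega D\tilde f+\frac{n_0}{\mu^2}\tilde f&=\big\langle\big(M_k-W_{A_b}'(\cN_0)\cN_k\big)\vp\big\rangle\mu+\text{known}\,.\label{Re}
\end{align}
Division by $\mu$ only occurs for the reservoirs on $\cD'$, where $\mu$ is bounded from below. This system is triangular, because
\begin{equation}\label{tri}
(|U|^2)_k=2\mu f\vp^2+\text{known}\,,\qquad\Im(H^c\overline{U_k})=-2\omega(D\um)f\psi\vp+\text{known}\,.
\end{equation}
We solve it in the following order, treating all generations together at each stage.
\begin{enumerate}
\item Solve \eqref{Im} for $T\leq-3$, where $n_k=0$. This gives $f$ on $\cC_\pm$, hence $\nu_{\pm,k}$ by \eqref{C1} and \eqref{tri}.
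\item Solve \eqref{Im} for all $T$. This gives $\cN_k$ by \eqref{tri}.
\item Solve \eqref{Re} for the packets which are not clocks, and for the clocks when $T\leq-3$. As in Step 2, \eqref{C2} and \eqref{tri} then give $M_k$.
\item Solve \eqref{Re} for the clocks for all $T$.
\end{enumerate}
At each stage the source term, multiplied by $\vp_j$, is bounded in $\cA_j$, and it involves only neighboring generations. By \eqref{ode} and Lemma \ref{class}, $U_k$ and $U_{k+1}-\langle U_{k+1}\rangle\vp$ are bounded in $\cA_j$ uniformly in $b$. This completes the induction.

\smallskip\noindent\emph{Step 4: summation.}
Set $U_{b,j}\eqdef\sum_{k\leq k(b)}\e_b^kU_{b,j,k}$. If $k(b)\to\infty$ slowly enough, then for all $k_1,\ell,\delta$ and $b\geq0$,
$$
\Big|\partial^\ell\Big(U_{b,j}-\sum_{k<k_1}\e_b^kU_{b,j,k}\Big)\Big|\leq C_{k_1,\ell,\delta}\,\e_b^{k_1}(w_j\vp_j)^{1-\delta}\,.
$$
This gives (i). For large $b$ we define $H^r_b$ by solving \eqref{C1} and \eqref{C2} exactly with these profiles. It depends smoothly on $H^c_{b+1}$ and on the first order jet of $V_b$ on $\cK$, so its asymptotic expansion is the formal series used above. With \eqref{phases}, we get (ii).

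For (iii) it remains to check that $W_{A_b}(\cN_b)U_b$ is asymptotic to its formal expansion in each $C^\ell$ norm. Fix $\ell$ and an accuracy $\e_b^{k_1}$, and let $L$ be large. Where $\cN_0\leq\e_b^L$, \eqref{dom} shows that $U_b$ and its coefficients are $O(\e_b^{L/4})$ with all their derivatives. On bounded sets $W_{A_b}^{(k)}=O(A_b^{2k})$, and $A_b$ is a fixed power of $\e_b^{-1}$. So for $L$ large, both the function and the terms of its expansion are $O(\e_b^{k_1})$ in this region, with their derivatives up to order $\ell$. Where $\cN_0\geq\e_b^L$, we take $\delta$ very small compared with $1/L$. Then \eqref{dom} gives $|\partial^{\ell'}(\cN_b-\cN_0)|\lesssim\e_b^{1/2}\cN_0$ for all $\ell'$. Taylor's formula at a sufficiently high order, together with \eqref{W}, gives the required accuracy.
\end{proof}

\section{Construction of the potential}\label{s4}

\subsection{One step of the cascade}
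The vectors $(1,1)$ and $(-4,2)$ generate a sublattice of index $6$ in $\Z^2$, which therefore contains $6\Z^2$. As $6$ divides $R$, we can write
$$
(\tilde\lambda_l,\tilde\omega_l)=k_l^+(\lambda_+,\omega_+)+k_l^-(\lambda_-,\omega_-)\,,\qquad k_l^\pm\in\Z\,,
$$
for every component $l$ except the two recoil packets of the first block. Those two components of $V_b$ and $K_b$ vanish on $\Omega$ by Lemma \ref{geom}(iii), and we set $k_l^\pm=0$ for them. For $\beta\in(\R/2\pi\Z)^2$, let $\Theta(\beta)$ be the diagonal matrix with entries $e^{i(k_l^+\beta_++k_l^-\beta_-)}$. For $\kappa>0$ and $(T,x,z)\in\Omega$, and for $b$ large or $b=\infty$, define
$$
\Phi_b(\kappa,\beta,T,x,z)\eqdef\kappa\,\Theta(\beta)V_b(T,x,z)\,,\qquad\widetilde K_b(\kappa,\beta,T,x,z)\eqdef\kappa^p\,\Theta(\beta)K_b(T,x,z)\,.
$$
Conditions \eqref{C1} and \eqref{C2} say that $\widetilde K_b$ is orthogonal to the six partial derivatives of $\Phi_b$, and hence also to $\Phi_b=\kappa\partial_\kappa\Phi_b$.

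Choose open sets $\cK\subset\Omega_1\Subset\Omega_2\Subset\Omega$. Let $\cO$ be the open cone of those $v\in\C^{16}$ such that, in the first block, the reservoir components are nonzero and the moduli of the four clock components form a point of $\Gamma_\infty((0,\infty)\times\Omega_1)$.

\begin{lemma}\label{one}
For $b$ large or $b=\infty$, there is $G_b\in C^\infty(\cO)$, homogeneous of degree $p+1$, such that
\begin{equation}\label{Gb}
G_b(\Phi_b)=0\qquad\text{and}\qquad\nabla G_b(\Phi_b)=\widetilde K_b
\end{equation}
whenever $(T,x,z)\in\Omega_2$ and $\Phi_b\in\cO$. Moreover $G_b-G_\infty=O(N_b^{-c})$ in $C^\infty_{\rm loc}(\cO)$.
\end{lemma}

\begin{proof}
Define $\Gamma_b$ by \eqref{Gamma} with $|U_{b,j}|$ in place of $\um_j\vp_j$. It is homogeneous in $\kappa$ and converges to $\Gamma_\infty$ in $C^\infty_{\rm loc}$. So for large $b$ it is a diffeomorphism from $(0,\infty)\times\Omega_2$ onto a cone containing $\Gamma_\infty((0,\infty)\times\Omega_1)$.

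Given $v\in\cO$, let $(\kappa,T,x,z)$ be the preimage under $\Gamma_b$ of the moduli of its clock components, and let $\beta_\pm\eqdef\arg(v_{3_\pm}/U_{b,3_\pm}(T,x,z))$. This defines a smooth left inverse $\pi_b$ of $\Phi_b$. Set
$$
G_b(v)\eqdef\widetilde K_b(\pi_b(v))\cdot v\,.
$$
This function is homogeneous of degree $p+1$, and $G_b(\Phi_b)=\widetilde K_b\cdot\Phi_b=0$. Differentiating this identity and using $\widetilde K_b\cdot\partial\Phi_b=0$, we find $\partial\widetilde K_b\cdot\Phi_b=0$ for each of the six partial derivatives. Thus at $v=\Phi_b$, the term of $\nabla G_b$ in which $\pi_b$ is differentiated vanishes. This proves \eqref{Gb}. The convergence follows from Proposition \ref{wkb}(ii).
\end{proof}

\subsection{The whole cascade}
Let $\ua\eqdef\sum_{b\geq b_0}u_b$ for $t\leq0$, with $b_0$ large. Each $u_b$ vanishes near the origin of space-time, so the germ of $\ua$ at that point does not depend on $b_0$. We say that a smooth function is \emph{flat} at a point if it vanishes there to infinite order.

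\begin{proposition}\label{pot}
There is a defocusing potential $F$ of order $p$ on $\C^9\times\C^9$, satisfying \eqref{close}, such that $\Box\ua+\nabla F(\ua)$ is smooth up to $t=0$ in a neighborhood of the origin, and flat at the origin.
\end{proposition}

\begin{proof}
For $(u,u')\in\C^9\times\C^9$ with $|u_9|<|u_1|/2$, set
$$
\alpha\eqdef\arctan\Re\frac{u_9}{u_1}\,,\qquad P(u,u')\eqdef\big(I_\alpha^*u,\,I^*_{\alpha/(1+\alpha)}u'\big)\in\C^{16}\,.
$$
On the range of $I_{1/b}\times I_{1/(b+1)}$ we have $\alpha=1/b$, and $P$ inverts this isometry. Since $(\partial_\alpha I_\alpha^*)I_\alpha=0$, at such points
\begin{equation}\label{dP}
dP=(I_{1/b}\times I_{1/(b+1)})^*\,.
\end{equation}

Let $\Sigma$ be the compact set of points $(I_0\times I_0)\Phi_\infty(1,\beta,T,x,z)$ with $(T,x,z)\in\cK$. Let $\chi_1\in C_c^\infty(-\frac14,\frac14)$ equal $1$ near $0$. For $b_1$ large, define in a conic neighborhood of $\Sigma$
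$$
\widetilde G\eqdef G_\infty\circ P+\sum_{b\geq b_1}\chi_1\big(b^2(\alpha-1/b)\big)\,(G_b-G_\infty)\circ P\,.
$$
On compact sets, the $C^\ell$ norm of the general term is $O(b^{2\ell}N_b^{-c})$. So $\widetilde G$ is smooth, and homogeneous of degree $p+1$. The cutoffs have disjoint supports, hence $\widetilde G=G_b\circ P$ near $\{\alpha=1/b\}$. On $\Sigma$ we have $\alpha=0$ and $\widetilde G=0$.

Let $\chi_2$ be smooth, homogeneous of degree $0$, with values in $[0,1]$, equal to $1$ near $\Sigma$ and supported in a thin conic neighborhood of $\Sigma$. On its support we may assume that $P\in\cO$, and that the four clock components of the first block of $P$ have moduli $\gtrsim|(u,u')|$. Let $\chi_3$ be a smooth radial cutoff, equal to $0$ in the ball of radius $1/2$ and to $1$ outside the unit ball. Set
$$
G\eqdef\chi_2\chi_3\widetilde G\,,\qquad F(u,u')\eqdef F_0(u,u')-G(u,u')-G(u',u)\,.
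$$
Since $\widetilde G$ vanishes on $\Sigma$, we have $|G|\leq\frac14\min(\delta_0,1)F_0$ if the neighborhood is thin enough. Then $F$ is a defocusing potential of order $p$ satisfying \eqref{close}.

Let us compute $\nabla G(\ua)$ in a small neighborhood of the origin, which only meets generations with $b$ very large. Consider first a point at which $\ua$ belongs to the support of $\chi_2\chi_3$. By Lemma \ref{geom}(i), the first factor of $\ua$ comes from a single even generation $b$, and its four clocks satisfy $|U_{b,j}|\gtrsim A_b^{-1}$. In particular $(T,x)\in\cD$, so only generations $b$ and $b+1$ are present.

On $\cD$ the clocks satisfy $w_j\approx\um_j$. Proposition \ref{wkb}(i) with $\delta=1/2$ gives $\um_j\vp_j\gtrsim A_b^{-2}$. Using it again with $\delta$ small, we get
$$
|U_{b,j}|=\um_j\vp_j\big(1+O(\e_bA_b^{2\delta})\big)=\um_j\vp_j\big(1+o(1)\big)\,.
$$
These four moduli form a point of $\Gamma_\infty((0,\infty)\times\Omega_1)$. The explicit inversion of \eqref{Gamma} shows that $(T,x,z)$ is within $o(1)$ of $\Omega_1$, hence belongs to $\Omega_2$. Furthermore,
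$$
\ua=(I_{1/b}\times I_{1/(b+1)})\Phi_b(A_b,\beta,T,x,z)\,,\qquad\beta_\pm=N_b^2\lambda_\pm s-N_b\omega_\pm t\,.
$$
By \eqref{Gb} and \eqref{dP}, we have $\widetilde G(\ua)=0$ and
$$
\nabla G(\ua)=(\chi_2\chi_3)(\ua)\,(I_{1/b}\times I_{1/(b+1)})\widetilde K_b(A_b,\beta,T,x,z)\,.
$$
At all other points, $\nabla G(\ua)=0$.

Conversely, suppose that $K_b\neq0$ for some even $b$. Then $(T,x,z)\in\cK$, so $\ua/A_b$ is within $o(1)$ of $\Sigma$, and $(\chi_2\chi_3)(\ua)=1$. Therefore $\nabla G(\ua)$ is exactly the sum, over even $b$, of the reaction force on generation $b$ and the creation force on generation $b+1$. The function $G(u',u)$ gives the odd values of $b$ in the same way. We conclude that near the origin
$$
\nabla F(\ua)=W(|\ua|^2)\ua-\sum_bA_b^pJ_b\big(e^{i(N_b^2\lambda_js-N_b\omega_jt)}H_{b,j}\big)_j\,.
$$
By \eqref{conj} and Proposition \ref{wkb}(iii), $\Box\ua+\nabla F(\ua)$ is there a series whose term of index $b$ is $O(N_b^{-\infty})$ in every $C^\ell$ norm and vanishes near the origin. The result follows.
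\end{proof}

\section{Proof of the main theorems}\label{s5}

\subsection{Blow-up}
We now prove Theorem \ref{th1}. By Lemma \ref{geom} and Proposition \ref{wkb}(i), $u_b$ is supported in $\{|t|+|s|\lesssim\tau_b\}$, and
\begin{equation}\label{point}
|\partial^\ell u_b|\leq C_\ell A_bN_b^{2\ell}e^{-N_b^2|Y|^2/2}\,.
\end{equation}
Hence $\ua$ is smooth on $\{t\leq0\}$ away from the origin, and near the origin each of its derivatives is bounded by a negative power of $|t|+|s|+|Y|$. At most two generations are present at any point, and $A_b^{p-1}=N_b/\tau_b$. So \eqref{point} also gives $|\ua|^{p-1}\lesssim(|t||Y|)^{-1}$.

Let $\tilde u$ be the product of $\ua$ with a compactly supported cutoff in $Y$, equal to $1$ near $0$. By Proposition \ref{pot}, $\widetilde\cR\eqdef\Box\tilde u+\nabla F(\tilde u)$ is smooth and compactly supported in $\{t\leq0\}$, and flat at the origin. We first correct $\tilde u$ so that the error becomes flat on the whole hyperplane $\{t=0\}$.

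If $e$ is smooth and flat at the origin, then so is $\nabla F(\tilde u+e)-\nabla F(\tilde u)$. This follows from the power bounds on the derivatives of $\tilde u$ and the polynomial growth of those of $F$. Hence the formulas $f_0=f_1=0$ and
$$
f_{k+2}\eqdef\Delta_\HH f_k-\partial_t^k\Big[\widetilde\cR+\nabla F\Big(\tilde u+\sum_{i\leq k}\frac{t^i}{i!}f_i\Big)-\nabla F(\tilde u)\Big]_{|t=0}
$$
define smooth functions on $\HH^d$, flat at $0$ and supported in a fixed compact set. Borel's lemma gives $e_0\in C_c^\infty(\R\times\HH^d)$ with $\partial_t^ke_0(0)=f_k$ for all $k$. Set $u_a\eqdef\tilde u+e_0$. Then $\Box u_a+\nabla F(u_a)$ is smooth up to $t=0$ and vanishes there to infinite order. So $u_a$ satisfies \eqref{hyp} on $[-1,0)$.

We apply Proposition \ref{stab} on $[t_0,t_1]$ and let $t_1\to0$. The bounds and the supports are uniform in $t_1$. By Ascoli's theorem, a subsequence converges to a smooth solution $u$ of \eqref{NLW} on $[t_0,0)$, supported in a fixed compact set, with
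$$
\|u[t]-u_a[t]\|_{\cH^k}=O(|t|^\infty)\qquad\text{for every }k\,.
$$

It remains to estimate the norms. A horizontal or time derivative of $u_b$ costs a factor $N_b$. So \eqref{size}, Proposition \ref{wkb}(i) and interpolation give
$$
\sup_{t\leq0}\|u_b[t]\|_{\cH^r}\lesssim N_b^{r-\sigma}\qquad(r\geq1)\,.
$$
For $r<\sigma$ the series thus converges in $C([t_0,0],\cH^r)$, and $u[t]$ has a limit. Since $e_0[0]=0$, the norm of $u$ in this space is as small as we wish if we take $b_0$ large and then $|t_0|$ small.

Now let $t\in[-\tau_{b-1},-\tau_b]$, so that $T\in[-1/\rho,-1]$ for generation $b$. Then $\zeta_+>1$ wherever $|\xi_+|\leq1$. Hence the component $f$ of index $2_+$ of $u_b(t)$ satisfies
$$
\|f\|_{L^\infty}\approx A_b\,,\qquad\|f\|_{L^2}\approx N_b^{-\sigma}\,.
$$
The generations beyond $b+1$ vanish at time $t$, and $u-\ua$ is bounded in every $H^k$. So $\|u(t)\|_{L^\infty}\approx A_b$, which is the first assertion of \eqref{blow}.

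In the coordinate occupied by $f$, the other generations have supports disjoint from that of $f$. Integration by parts shows that, up to $O(N_b^{-\infty})$ in $L^2$, the Fourier transform of $f$ in $s$ is supported in $\{|\lambda|\geq N_b^2/2\}$. Finally, $|\partial_s|$ commutes with $\Delta_\HH$ and $4d|\partial_s|\leq-\Delta_\HH$. Pairing $\ua(t)$ with $f$, we obtain
$$
\|f\|_{L^2}^2\lesssim N_b^{-r}\|\ua(t)\|_{H^r}\|f\|_{L^2}+O(N_b^{-\infty})\,.
$$
Thus $\|u(t)\|_{H^r}\gtrsim N_b^{r-\sigma}$ for $r>\sigma$ and $b$ large. Theorem \ref{th1} is proved.\qed

\subsection{The Lipschitz threshold}
We turn to Theorem \ref{th2}. Let $p\leq p_S$. Then $\nabla F(0)=0$ and $|\nabla^2F(u)|\lesssim1+|u|^{p_S-1}$. The pair $(q,\tilde q)=(2Q-1,2p_S)$ is admissible in \eqref{stri}, and $p_S<q$. On an interval $I$, H\"older's inequality gives
\begin{equation}\label{holder}
\big\||u|^{p_S-1}u'\big\|_{L^1L^2}\leq|I|^{1-p_S/q}\,\|u\|_{L^qL^{\tilde q}}^{p_S-1}\,\|u'\|_{L^qL^{\tilde q}}\,.
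\end{equation}
The contraction principle yields existence, uniqueness and Lipschitz dependence, on an interval whose length depends only on the $\cH^1$ norm of the data. The energy is conserved since $\nabla F(u)\in L^1L^2$. It controls $\partial_tu$ and $\nabla_\HH u$ in $L^2$, so the solution is global.

For data in $\cH^2$ we apply \eqref{stri} to $(-\Delta_\HH)^{1/2}u$. The source has the same $L^2$ norm as $\nabla^2F(u)\nabla_\HH u$, and $\|\nabla_\HH u\|_{L^{\tilde q}}\lesssim\|(-\Delta_\HH)^{1/2}u\|_{L^{\tilde q}}$ by \cite{Fo}. So \eqref{holder} propagates the $\cH^2$ norm along the iteration, on intervals depending only on the $\cH^1$ norm. This proves (i).

For (ii) we take the potential $F_0$ of \eqref{F0} on $\C$, and a single packet with carrier $(1,\omega)$, $\omega=2\sqrt d$ and $v=\omega/2$. We keep $\tau,\e,A,T,Z$ from \eqref{scales}, but use a shorter envelope, in a moving frame. Given an integer $n$, write $\e=h^{2n+1}$ and $x\eqdef h^{n+1}(N^2s-vNt)$. For $u=Ae^{i(N^2s-N\omega t)}U(T,x,Z)$, equation \eqref{NLW} becomes
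\begin{equation}\label{short}
\cL_0U+ih^{n+1}(4d-8|Z|^2)\partial_xU+h^{2n+1}\big(-2i\omega\partial_T+W_A(|U|^2)\big)U+h^{2n+2}\cL_3U=0\,,
\end{equation}
with $\cL_3\eqdef(h^n\partial_T-v\partial_x)^2-4|Z|^2\partial_x^2$. The $\cH^1$ norm of the packet is of order $\mathcal E$, where
$$
\mathcal E^2\eqdef A^2N^{-2d}h^{-n-1}=N^{\frac{2(1+\theta)}{p-1}-2d+(1-\theta)\frac{n+1}{2n+1}}\,.
$$
The condition $p>p_S$ means $\frac2{p-1}<2d-\frac12$. We can therefore fix $\theta>0$ small and $n$ large so that $\mathcal E\to0$ as $N\to\infty$.

Fix a large $\Lambda$ and $\kappa\in[1,2]$. For $T\in[-2\Lambda,-\Lambda]$, we solve \eqref{short} by a formal series $\sum h^kU_k$ with coefficients in $\cA(g(x),\vp)$, starting from
$$
U_0\eqdef\kappa g(x)e^{i\vt}\vp\,,\qquad\vt\eqdef-\frac{T+2\Lambda}{2\omega}\big\langle W_A(\kappa^2g^2\vp^2)\vp\big\rangle\,.
$$
The part of \eqref{short} orthogonal to $\vp$ determines $U_k-\langle U_k\rangle\vp$ from $U_0,\dots,U_{k-n-1}$; in particular this difference vanishes for $k\leq n$. Since $\langle(4d-8|Z|^2)\vp\rangle=0$, the projection of \eqref{short} on $\vp$ starts at order $h^{2n+1}$, where it holds by the choice of $\vt$. At order $h^{2n+1+k}$, its only unknown is $\langle U_k\rangle=(f+i\tilde f)e^{i\vt}$, and it reads
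$$
\partial_Tf=\text{known}\,,\qquad\omega\partial_T\tilde f=-\kappa^2g^2\big\langle W_A'(\kappa^2g^2\vp^2)\vp^3\big\rangle f+\text{known}\,.
$$
We solve these equations with zero data at $T=-2\Lambda$. Lemma \ref{class} gives bounds uniform in $N$. Summing as in Step 4 of Proposition \ref{wkb} and cutting off in $Y$, we obtain functions satisfying \eqref{hyp} on $[-2\Lambda\tau,-\Lambda\tau]$, with constants independent of $N$. For $N$ large, Proposition \ref{stab} gives smooth solutions $u^\kappa$ within $O(N^{-\infty})$ of them.

Compare $\kappa=1$ with $\kappa=1+1/\Lambda$, and let $N\to\infty$. At $T=-2\Lambda$, the two solutions differ in $\cH^1$ by at most $C\mathcal E(\Lambda^{-1}+o(1))$. At $T=-\Lambda$, the difference of the phases tends to
$$
c\,\Lambda\big((1+1/\Lambda)^{p-1}-1\big)g(x)^{p-1}\,,
$$
with $c\neq0$ depending only on $d$ and $p$. For large $\Lambda$ this is close to $c(p-1)g^{p-1}$, which is not constant on $(-1,1)$. So the two solutions then differ by at least $\mathcal E/C$, with $C$ independent of $\Lambda$. Taking $\Lambda$ large, then $N$ large, and translating time, we obtain (ii).\qed

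\appendix
\section{Proof of two technical lemmas}

\begin{proof}[Proof of Lemma \ref{class}]
(i) We have $\cL_0(f\vp)=\vp\,(-\Delta_Z+4|\lambda|Z\cdot\nabla_Z)f$. The semigroup of the operator in parentheses is given by Mehler's formula
$$
P_tf(Z)=\int f\big(e^{-4|\lambda|t}Z+(1-e^{-8|\lambda|t})^{1/2}Z'\big)\,\frac{\vp(Z')^2\,dZ'}{\int\vp^2}\,\cdot
$$
Let $f=U/\vp$, so that $\int f\vp^2dZ=0$, and set $U'\eqdef\vp\int_0^\infty P_tf\,dt$. Derivatives in $(T,x)$ commute with $P_t$ and preserve the zero mean, while each derivative in $Z$ produces a factor $e^{-4|\lambda|t}$. When there is no derivative in $Z$, we obtain the same factor by subtracting $f(Z')$ under the integral and using the mean value theorem. Thus
$$
|\partial^\ell P_tf|\leq Ce^{-4|\lambda|t}(1+|Z|)^Cw^{1-\delta}\,,
$$
and $U'$ has the required properties.

(ii) On $\{\cN>0\}$, a derivative of $\Psi^{(k)}(\cN)f_1\cdots f_k$ is a finite sum of products of some $\Psi^{(k')}(\cN)$ with $k'$ factors, each of which is $O(\cN^{1-\delta})$. For $\delta$ small, it is therefore $O(\cN^{\gamma'/2})$. The hypothesis implies that $\cN$ is flat at each of its zeros. Hence all these derivatives tend to zero faster than any power of the distance to $\{\cN=0\}$, and the extension by zero is smooth.
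\end{proof}

\begin{proof}[Proof of Lemma \ref{hardy}]
After a Fourier transform in $s$, the sublaplacian becomes a family of magnetic Laplacians $\Delta_\lambda$ on $\R^{2d}$. The kernel of $e^{t\Delta_\lambda}$ has modulus
$$
\Big(\frac\lambda{\pi\sinh4\lambda t}\Big)^de^{-\lambda\coth(4\lambda t)|Y-Y'|^2}\leq(4\pi t)^{-d}e^{-|Y-Y'|^2/4t}\,.
$$
Integrating against $t^{-3/4}e^{-t}dt$ gives $|(1-\Delta_\lambda)^{-1/4}f|\leq(1-\Delta_Y)^{-1/4}|f|$. By the Euclidean Hardy inequality of order $1/2<d$, the operator $|Y|^{-1/2}(1-\Delta_Y)^{-1/4}$ is bounded on $L^2(\R^{2d})$. Plancherel's theorem in $s$ concludes the proof.
\end{proof}

\end{document}
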